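\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=1in,right=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\LE}{\mathrm{LE}}
\newcommand{\RLE}{\mathrm{RLE}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\whp}{\textbf{whp}}

\begin{document}

\title[Universality of loop-erased partitioning]{Loop-erased partitioning of a graph:\\ universality of the mean-field limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The loop-erased partitioning splits the vertices of a weighted graph into the trees of a random rooted spanning forest with killing rate $q$. Avena, Gaudilli\`ere, Milanesi and Quattropani found a phase diagram for its two-point function on a complete graph with two equal communities. We determine the scaling limit of the whole partition under three conditions on the heat kernel and on intersections of random walks. They hold, for example, on all dense graphs and on all bounded-degree graphs spanned by finitely many expanders of linear size. Neither symmetry nor a community structure is assumed. Along subsequences, finitely many communities emerge from the spectrum, and the limit is built from a Markov chain on them whose loops are erased at Poissonian times. We compute the limiting two-point function. For two communities we obtain a formula that is uniform in all parameters and applies also to the stochastic block model. It gives every constant in the known phase diagram, as well as the triple point, which had been left out.
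\end{abstract}

\maketitle

\section{Intro: Loop-erased partitioning beyond complete graphs}

Let $G=(V,E,w)$ be a finite undirected graph on $n$ vertices with symmetric weights $w\ge0$ and $w(x,x)=0$. It need not be connected. The associated random walk (RW) $X$ jumps from $x$ to $y$ at rate $w(x,y)$. We write $\cL$ for its generator and $p_t(x,y)$ for its transition kernel. The uniform measure $\pi$ on $V$ is reversible.

\begin{definition}[{\bf Loop-erased partitioning and LEP-potential}]
Given $q>0$, let $G^\Delta$ be obtained by joining a new vertex $\Delta$ to each $x\in V$ with an edge of weight $q$. Sample a spanning tree of $G^\Delta$ with probability proportional to the product of its weights, and delete $\Delta$. This leaves a forest $F_q\subset E$, rooted at the former neighbours of $\Delta$. The \emph{loop-erased partitioning} (LEP) $\Pi_q$ is the partition of $V$ into the trees of $F_q$. The \emph{LEP-potential} is
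$$U_q(x,y):=\P(x\text{ and }y\text{ lie in different blocks of }\Pi_q).$$
\end{definition}

\subsection{Sampling algorithm}
For $\x=(x_1,\dots,x_m)\in V^m$, let $\Pi_q|_\x$ be the partition of $[m]=\{1,\dots,m\}$ that records which $x_j$ share a block. Wilson's algorithm \cite{W,AG} samples it from independent walks $X^j$ started at $x_j$, with independent exponential lifetimes $\tau_j$ of rate $q$. For $j=1,\dots,m$, run $X^j$ until it dies or meets a vertex already stored, and store its chronological loop-erasure. A walk that dies starts a new tree. A walk that meets a stored vertex joins the tree of that vertex. In particular,
\begin{equation}\label{wilson}
1-U_q(x_1,x_2)=\P\big(\LE(X^1[0,\tau_1])\cap X^2[0,\tau_2]\ne\emptyset\big).
\end{equation}

\subsection{The two-community phase diagram}
Let $\cK_{2N}(w_1,w_2)$ be the complete graph on two communities of $N$ vertices, with weight $w_1$ inside the communities and $w_2$ between them. Avena, Gaudilli\`ere, Milanesi and Quattropani \cite[Thm.~3]{AGMQ} take $w_1=1$, $w_2=N^{-\beta}$ and $q=N^\alpha$. In six regions of the $(\alpha,\beta)$ plane they decide whether the potential tends to $0$, to $1$ or to a value in between. The intermediate values are not computed, and the point $\alpha=\beta=\frac12$, where the three critical lines meet, is not covered. The method rests on exact formulas that are specific to weighted complete graphs.

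Our aim is to find the limit of the full partition, and to do so without any exact solvability.

\subsection{Related literature}
On the homogeneous complete graph, Le Jan \cite{LJ} shows that $\Pi_q|_\x$ converges at $q\asymp\sqrt n$ to a $\frac12$-stable Poisson--Kingman partition. The local limit of $F_q$ on that graph is found in \cite{DEM}. Avena, Driessen and Koperberg \cite{ADK} prove that $U_q$ is monotone in $q$ on undirected graphs, and analyze paths, trees and two cliques joined by a bridge.

For the uniform spanning tree, mean-field limits are known on high-dimensional transitive graphs \cite{PR,ANS}, on the four-dimensional torus \cite{S} and on dense graphs with a connected limit \cite{AS}; see also \cite{ABW}. In those settings there is no killing and the walk sees a single community.

We borrow from Peres and Revelle \cite{PR} the scheme of cutting the walk into segments whose intersections are nearly Poissonian. They control the loop-erasure of a segment through local cut points. We use instead Lawler's identity in law between forward and backward loop-erasure \cite{La}, applied afresh in each segment. This is why we need neither transitivity nor local transience. Our limit is a multi-type relative of the Rayleigh process of \cite{EPW}. Condition (H3) below is analogous to the condition of Camarri and Pitman \cite{CP} in the birthday problem, and the constant in \eqref{kappa} is the analogue of one in \cite{AS}.

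\subsection{Paper overview}
Section~\ref{results} contains the statements. The universality result, Theorem~\ref{main}, is proved in Section~\ref{proofmain}. The limiting potential is computed in Section~\ref{proofpot}. Section~\ref{proofcom} treats the community models.

\subsection{Basic notation}
All objects depend on $n\to\infty$, and \whp\ means with probability $1-o(1)$. The constants $c,C>0$ may change from line to line. We set $d(x)=\sum_yw(x,y)$, $\bar d=\max_x d(x)$ and $w(A,B)=\sum_{x\in A,y\in B}w(x,y)$. The Dirichlet form is $\cE(f)=\frac12\sum_{x,y}w(x,y)(f(x)-f(y))^2$. The \emph{spectral gap} is the second smallest eigenvalue of $-\cL$, and $G[A]$ is the graph induced on $A$. A path and its range are denoted by the same symbol.

The \emph{reverse loop-erasure} $\RLE(\omega)$ is obtained by reversing the path $\omega$, erasing loops and reversing again. Thus it is traced backwards from the endpoint of $\omega$ along first-entrance edges, and its vertices are ordered by their first visits.

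\section{Results: universal limit, correlations and emerging partition}\label{results}

For independent walks $X,X',X''$ started from $\pi$, put
$$\iota_2(t):=\P\big(X[0,t]\text{ meets }X'[0,t]\big),\qquad \iota_3(t):=\P\big(X[0,t]\text{ meets both }X'[0,t]\text{ and }X''[0,t]\big).$$

\begin{definition}[{\bf Mean-field sequences}]
A sequence of graphs is \emph{mean-field at time scale} $T=T_n$ if there are a constant $D$ and times $s=o(T)$ such that
$$\text{\rm(H1)}\ \max_xp_s(x,x)\le \frac Dn,\qquad \text{\rm(H2)}\ \iota_2(s)\le D\Big(\frac sT\Big)^2,\qquad \text{\rm(H3)}\ \iota_3(s)=o\Big(\Big(\frac sT\Big)^3\Big).$$
\end{definition}

For instance, suppose that (H1) holds and $\iota_3(s)=o(\iota_2(s)^{3/2})$. Since $\iota_2^2\le\iota_3$, this forces $\iota_2(s)\to0$, and one may take $T=s/\sqrt{\iota_2(s)}$.

\begin{definition}[{\bf Community profile}]
Let $Q$ be a Markov generator on $[k]$ and let $\kappa\in[0,\infty)^k$. Consider partitions $V=V_1\sqcup\dots\sqcup V_k$ such that each $|V_i|/n$ has a positive limit. Write $\chi(x)=i$ for $x\in V_i$, and let $\pi_i$ be uniform on $V_i$. The sequence has \emph{profile} $(Q,\kappa)$ if
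\begin{align}
\frac1n\sum_{x,y}\Big|p_{tT}(x,y)-\frac{e^{tQ}(\chi(x),\chi(y))}{|V_{\chi(y)}|}\Big|&\longrightarrow0\quad\text{for every }t>0,\tag{P1}\\
\liminf_{\delta\downarrow0}\ \limsup_{n\to\infty}\ \max_i\Big|\delta^{-2}\,\P_{\pi_i\otimes\pi_i}\big(\LE(X[0,\delta T])\cap X'[0,\delta T]\neq\emptyset\big)-\kappa_i\Big|&=0.\tag{P2}
\end{align}
\end{definition}

Such a $Q$ is reversible, so $[k]$ splits into closed irreducible classes.

\begin{definition}[{\bf Limit partition}]\label{limit}
Fix $(Q,\kappa)$, $z>0$ and $i_1,\dots,i_m\in[k]$. Run independent chains with generator $Q$ from $i_1,\dots,i_m$, for independent exponential lifetimes $\zeta_1,\dots,\zeta_m$ of rate $z$. Place them one after another on a common time axis, and call $\xi_u$ the state at time $u$. Given $\xi$, sample a Poisson process of \emph{links} $(u,v)$, $u<v$, with intensity
$$\kappa_{\xi_u}\ind_{\{\xi_u=\xi_v\}}\,du\,dv.$$
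Initially all times are \emph{live}. Examine the links in increasing order of $v$. A link is \emph{effective} if $u$ and $v$ are both live when it is examined, and then:
\begin{itemize}
\item if $u$ and $v$ belong to the same chain, the times strictly between them are erased;
\item if they belong to chains $j'<j$, the times of chain $j$ after $v$ are erased, and $j$ joins the block of $j'$.
\end{itemize}
The resulting partition of $[m]$ is denoted by $\Xi_z(i_1,\dots,i_m)$. We let $u_z(i,j)$ be the probability that $\Xi_z(i,j)$ has two blocks.
\end{definition}

\begin{theorem}\label{main}{\bf (Universality of the mean-field limit)}
Consider a sequence of graphs that is mean-field at time scale $T$.
\begin{itemize}
\item[\bf(i)] Every subsequence has a further subsequence that admits a profile, with $k\le D$.
\end{itemize}
Assume now that the sequence has profile $(Q,\kappa)$.
\begin{itemize}
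\item[\bf(ii)] If $qT\to z\in(0,\infty)$, then for every $m$
$$\frac1{n^m}\sum_{\x\in V^m}\TV\Big(\Pi_q|_\x,\ \Xi_z\big(\chi(x_1),\dots,\chi(x_m)\big)\Big)\longrightarrow0.$$
\item[\bf(iii)] If $qT\to\infty$, then \whp\ all blocks have size $o(n)$. If $qT\to0$ and $I$ is a class of $Q$ on which $\kappa$ is not identically zero, then \whp\ one block contains all but $o(n)$ vertices of $\bigcup_{i\in I}V_i$.
\item[\bf(iv)] If $\iota_2(s)\ge c(s/T)^2$, then $\kappa\ne0$. Hence $q\asymp1/T$ is the threshold for macroscopic blocks.
\end{itemize}
\end{theorem}

\begin{remark}{\bf (Condition (H3) cannot be relaxed to a big $O$)}
Join a hub to every vertex of a unit-weight complete graph, with weight $n^{3/4}$. Take $T=n^{-3/4}$ and $s=n^{-1}\log n$. Then (H1) and (H2) hold, (P1) holds with $k=1$, and $\iota_3(s)=O((s/T)^3)$. At $q=z/T$ a walk makes order $n^{1/4}$ jumps before dying. So \whp\ the hub is the only vertex that two such walks can visit twice in total, and \eqref{wilson} gives $U_q\to1-(1+z)^{-2}$ off the hub. This is not of the form \eqref{onecom} below, whose expansion at $z=\infty$ has no term in $z^{-3}$.
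\end{remark}

The limiting potential is explicit. Let $\ell(t)=(\ell_a(t))_{a\in[k]}$ be the vector of local times of a chain with generator $Q$, and set $M(\ell):=z-Q+\mathrm{diag}(\kappa_a\ell_a)$.

\begin{theorem}\label{potential}{\bf (Limiting LEP-potential)}
For every profile,
\begin{equation}\label{formula}
u_z(i,j)=\frac{z^2}{\det(z-Q)}\int_0^\infty e^{-zt}\,\E_i\Big[e^{-\frac12\sum_a\kappa_a\ell_a(t)^2}\,\big(\operatorname{adj}M(\ell(t))\,\ind\big)_j\Big]\,dt .
\end{equation}
In particular, for $k=1$,
\begin{equation}\label{onecom}
u_z=z\int_0^\infty e^{-zt-\kappa t^2/2}\,dt.
\end{equation}
Let $k=2$, $Q(1,2)=Q(2,1)=b\ge0$ and $\kappa=(1,1)$. Put $J_{-1}:=1$ and, for $p\ge0$,
$$J_p:=\int_0^\infty\frac{t^p}{p!}\,e^{-(z+b)t-t^2/2}\,dt,\qquad R_p:=b^p(J_{p-1}+bJ_p).$$
Then $u_{in}(z,b):=u_z(1,1)$ and $u_{out}(z,b):=u_z(1,2)$ satisfy $u_{in}<u_{out}$, and
\begin{equation}\label{series}
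u_{in}=zJ_0+\frac z{z+2b}\sum_{p\ge0}R_pR_{p+1},\qquad u_{out}=\frac z{z+2b}\sum_{p\ge0}R_p^2 .
\end{equation}
\end{theorem}

Next we give a criterion that is easy to check. Suppose that, for some constants $c,D>0$,
\begin{equation}\label{exp}
\cE(f)\ge c\,\bar d\,\Big(\sum_xf(x)^2-\frac Dn\Big(\sum_xf(x)\Big)^2\Big)\qquad\text{for all }f\ge0.
\end{equation}
By the Poincar\'e inequality, this holds whenever $V$ splits into sets of size at least $n/D$ that induce graphs with spectral gap at least $c\bar d$. The edges between the sets are arbitrary. It also holds for all dense graphs, that is, if $w\le1$ and $\min_x d(x)\ge cn$, since then $\cE(f)\ge cn\sum f^2-(\sum f)^2$.

\begin{theorem}\label{expanders}{\bf (Dense graphs and unions of expanders)}
Under \eqref{exp}, the sequence is mean-field at any time scale $T\asymp\sqrt n/\bar d$, and every profile has $\kappa_i>0$ for all $i$. If moreover $\max w=o(\bar d)$ and {\rm(P1)} holds, then {\rm(P2)} is equivalent to
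\begin{equation}\label{kappa}
\kappa_i=\lim_{n\to\infty}\frac{T^2}{|V_i|^2}\sum_{x\in V_i}d(x)^2\qquad\text{for all }i.
\end{equation}
\end{theorem}

For two symmetric communities, one formula covers the whole range of parameters.

\begin{theorem}\label{two}{\bf (Complete phase diagram for two communities)}
Let $V=V_1\sqcup V_2$ with $|V_1|=|V_2|=N$. Assume that $\min_xd(x)\sim\bar d$, that $\max w=o(\bar d)$, and that $G[V_1]$ and $G[V_2]$ have spectral gap at least $c\bar d$. Let $\lambda$ be the spectral gap of $G$, and set
$$z=\frac{q\sqrt N}{\bar d},\qquad b=\frac{\lambda\sqrt N}{2\bar d}.$$
Then, with $\star=in$ if $i=j$ and $\star=out$ otherwise,
$$\sup_{q>0}\ \frac1{N^2}\sum_{x\in V_i,\,y\in V_j}\big|U_q(x,y)-u_\star(z,b)\big|\longrightarrow0 .$$
If every vertex sends weight $o(\bar d)$ to the other community, then $\lambda=(2+o(1))\,w(V_1,V_2)/N$.
\end{theorem}

The theorem applies to $\cK_{2N}(w_1,w_2)$ for all $w_2\le w_1$, with $\lambda=2Nw_2$. By symmetry the approximation then holds for every pair $x\neq y$. In the parametrization of \cite{AGMQ} we have $z\sim N^{\alpha-1/2}$ and $b\sim N^{1/2-\beta}$. With $Z$ a standard Gaussian, the limits are as follows.
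$$\begin{array}{c|l|c|c}
&\text{regime}&\lim U_q(in)&\lim U_q(out)\\ \hline
\text{(a)}&1-\beta<\alpha=1/2&\sqrt{2\pi e}\;\P(Z>1)\approx0.656&1\\
\text{(b)}&1-\beta<\alpha<1/2&0&1\\
\text{(c)}&\alpha=1-\beta<1/2&0&1/3\\
\text{(d)}&\alpha<\min\{1/2,1-\beta\}&0&0\\
\text{(e)}&\alpha=1/2<1-\beta&2e\sqrt\pi\;\P(Z>\sqrt2)\approx0.758&2e\sqrt\pi\;\P(Z>\sqrt2)\\
\text{(f)}&\alpha>1/2&1&1\\
\text{(g)}&\alpha=\beta=1/2&u_{in}(1,1)\approx0.742&u_{out}(1,1)\approx0.802
\end{array}$$
Rows (a)--(f) are the regions of \cite[Thm.~3]{AGMQ}. Row (g) is the triple point, where the potential still distinguishes the communities. Row (e) corrects a side remark in the proof in the arXiv version of \cite{AGMQ}, according to which that limit is below $\frac12$.

\begin{remark}{\bf (Stochastic block model)}
Let $w_2\le w_1\le1$ and $Nw_1/\log N\to\infty$. Keep each edge of $\cK_{2N}(w_1,w_2)$ independently with probability equal to its weight, and give the kept edges weight one. The hypotheses of Theorem~\ref{two} hold \whp, by Chernoff's bound for the degrees and its matrix version \cite{T} for the gaps. If also $w_2=o(w_1)$ and $N^2w_2\to\infty$, then $\lambda\sim2Nw_2$. So the random graph has asymptotically the same potential as $\cK_{2N}(w_1,w_2)$, for all $q$.
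\end{remark}

Below the critical window, many weakly linked communities behave like the vertices of a finite graph.

\begin{theorem}\label{below}{\bf (Many communities below the critical window)}
Let $V=C_1\sqcup\dots\sqcup C_l$ with $|C_a|\ge cn$. Assume that each $G[C_a]$ is mean-field at scale $T$, with a profile in which $Q$ is irreducible and $\kappa\ne0$. Assume also that, for $a\ne b$,
$$\max_{x\in C_a}w(x,C_b)\le C\,\frac{w(C_a,C_b)}n=o(1/T).$$
Let $\bar G$ be the graph on $[l]\cup\{\Delta\}$ with weights $w(C_a,C_b)$ on $\{a,b\}$ and $q|C_a|$ on $\{a,\Delta\}$. Let $\bar\Pi$ be the partition of $[l]$ obtained by deleting $\Delta$ from the weighted spanning tree of $\bar G$. If $qT\to0$, then $\Pi_q$ and $\bar\Pi$ can be coupled so that \whp, for each $A\in\bar\Pi$, some block of $\Pi_q$ differs from $\bigcup_{a\in A}C_a$ by $o(n)$ vertices.
\end{theorem}

\begin{remark}{\bf (Complete graphs with many communities)}
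Take a fixed number of communities of linear size, with weight $w_{ij}\le1$ between communities $i$ and $j$, and $w_{ii}\ge c$. These graphs are dense, so Theorem~\ref{main} applies with $T=n^{-1/2}$. Pass to a subsequence along which all $\sqrt n\,w_{ij}$ converge in $[0,\infty]$, and let the $C_a$ be the unions of communities connected through nonzero limits. Each $G[C_a]$ has spectral gap at least $c/T$, so its $Q$ is irreducible and Theorem~\ref{below} applies. Thus every regime of $q$ is covered.
\end{remark}

\begin{corollary}\label{macro}{\bf (Macroscopic blocks)}
In the setting of Theorem~\ref{main}(ii), the ranked masses $(|B|/n)_{B\in\Pi_q}$ converge in finite-dimensional distributions. Their limit is the ranked frequencies of $\Xi_z(i_1,i_2,\dots)$, where the $i_j$ are i.i.d.\ with law $(\lim|V_i|/n)_{i\in[k]}$. If $k=1$ and $\kappa>0$, this is the limit found in \cite{LJ} for the unit-weight complete graph at $q=z\sqrt{n/\kappa}$.
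\end{corollary}

We do not treat graphs with unboundedly many slow modes, such as low-dimensional tori. For bounded degrees we do not evaluate the constants $\kappa_i$.

\section{Proof of Theorem \ref{main}: universality}\label{proofmain}

\subsection{Three lemmas}
The first lemma is a continuous-time form of Lawler's reversal identity \cite[Sect.~7.2]{La}.

\begin{lemma}\label{reverse}
Let $A\subset V$, $x\notin A$ and $t>0$. Under $\P_x(\,\cdot\mid X[0,t]\cap A=\emptyset)$, the paths $\LE(X[0,t])$ and $\RLE(X[0,t])$ have the same law.
\end{lemma}
\begin{proof}
Let $\tau$ be an independent exponential time of rate $q$, and let $\gamma=(\gamma_0,\dots,\gamma_l)$ be a self-avoiding path in $V\setminus A$. Marchal's formula \cite{M} reads
$$\P_{\gamma_0}\big(\LE(X[0,\tau])=\gamma,\ X[0,\tau]\cap A=\emptyset\big)=q\prod_{i=1}^lw(\gamma_{i-1},\gamma_i)\,\frac{\det_{V\setminus(A\cup\gamma)}(q-\cL)}{\det_{V\setminus A}(q-\cL)}.$$
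The right side does not change when $\gamma$ is reversed. By reversibility of $X$, it therefore also equals the same probability with $\RLE$ in place of $\LE$. This holds for all $q>0$ and the probabilities at a fixed time $t$ are continuous in $t$, so we may invert the Laplace transform.
\end{proof}

The case $E_0=E$ of the next lemma contains the monotonicity of $U_q$ proved in \cite{ADK}.

\begin{lemma}\label{dom}
Let $E_0\subset E$, and suppose that the edges outside $E_0$ have total weight at most $\eta$ at each vertex. If $q'\ge q+2\eta$, then $F_q\cap E_0$ stochastically dominates the forest $F_{q'}$ of the graph $(V,E_0,w)$.
\end{lemma}
\begin{proof}
Let $\nabla f(e)=\sqrt{w(e)}(f(e^+)-f(e^-))$ for $e\in E_0$, and let $\cL_0$ be the generator on $(V,E_0,w)$. By the transfer-current theorem \cite{BP}, the two edge sets are determinantal, with kernels $\nabla(q-\cL)^{-1}\nabla^*$ and $\nabla(q'-\cL_0)^{-1}\nabla^*$. Since $q-\cL\le q'-\cL_0$ as quadratic forms, the first kernel is the larger. Determinantal measures whose kernels are ordered positive contractions are stochastically ordered \cite{BBL}.
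\end{proof}

By (H1) and Cauchy--Schwarz, $p_t(x,y)\le D/n$ for all $x,y$ and $t\ge s$. This gives the following \emph{decoupling} property. The pieces of a stationary walk on $j$ time intervals at mutual distance at least $s$ have joint law at most $D^{j-1}$ times that of independent stationary pieces. We call the intervals $[us,(u+1)s]$, $u=0,1,\dots$, \emph{cells}.

\begin{lemma}\label{inter}
For fixed $\delta>0$ we have $\iota_2(\delta T)\le C\delta^2$ and $\iota_3(\delta T)\le C\delta^4+o(1)$, with $C$ independent of $\delta$. If $X,X'$ are independent stationary walks and the event $A$ depends on only one of them, then
\begin{equation}\label{CS}
\P\big(A,\ X[0,\delta T]\text{ meets }X'[0,\delta T]\big)\le(C\delta^2+o(1))\sqrt{\P(A)}.
\end{equation}
If $\iota_2(s)\ge c(s/T)^2$, then $\iota_2(\delta T)\ge c'\delta^2-C\delta^4-o(1)$ for some $c'>0$.
\end{lemma}
\begin{proof}
Let $L=\lceil\delta T/s\rceil$. Let $g_u$ be the conditional probability, given $X$, that $X'[0,s]$ meets the $u$-th cell of $X$. Then $\E g_u=\iota_2(s)$ and $\E g_ug_v\le\iota_3(s)$. If $|u-v|\ge2$, decoupling gives $\E g_ug_v\le D\iota_2(s)^2$. Given $X$, the probability that $X'[0,\delta T]$ meets $X[0,\delta T]$ is at most $L\sum_{u<L}g_u$. Hence
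$$\iota_2(\delta T)\le L^2\iota_2(s),\qquad\iota_3(\delta T)\le3L^3\iota_3(s)+DL^4\iota_2(s)^2,$$
and (H2), (H3) give the upper bounds. Inequality \eqref{CS} follows by Cauchy--Schwarz.

For the lower bound, apply Bonferroni's inequality to the events that an even cell of $X$ meets an even cell of $X'$. There are $(1+o(1))L^2/4$ such events, each of probability $\iota_2(s)$. By decoupling, their pairwise intersections contribute at most $CL^3\iota_3(s)+CL^4\iota_2(s)^2$.
\end{proof}

\subsection{Proof of (i): emergence of the communities}
Let $0=\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $-\cL$, with eigenfunctions $\phi_1\equiv1,\phi_2,\dots$ orthonormal in $L^2(\pi)$. By (H1),
$$\sum_le^{-\lambda_ls}\phi_l(x)^2\le D\quad\text{for all }x,\qquad\text{hence}\qquad\sum_le^{-\lambda_ls}\le D.$$
Pass to a subsequence along which $\lambda_lT\to\theta_l\in[0,\infty]$ for each $l$. Since $s=o(T)$, the number $k$ of finite limits is at most $D$, and $\Phi:=(\phi_1,\dots,\phi_k)$ is uniformly bounded. For $t>0$, the modes $l>k$ contribute at most $De^{-\lambda_{k+1}(tT-s)}$ to $np_{tT}(x,y)$. So, uniformly in $x,y$,
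\begin{equation}\label{spec}
np_{tT}(x,y)=\sum_{l\le k}e^{-t\theta_l}\phi_l(x)\phi_l(y)+o(1).
\end{equation}

Along a further subsequence, the law of $\Phi$ under $\pi$ converges to a compactly supported measure $\varrho$ on $\mathbb R^k$. The coordinate functions are orthonormal in $L^2(\varrho)$, and the first one is constant. The left side of \eqref{spec} is nonnegative, so letting $t\downarrow0$ shows that $\langle u,v\rangle\ge0$ on the support of $\varrho$.

The orthogonal projection $\mathsf P$ onto the span $\mathcal H$ of the coordinates has kernel $\langle u,v\rangle$. It therefore preserves positivity, and it preserves integrals because it fixes the constants. If $f\in\mathcal H$, then $\mathsf P|f|\ge|f|$ with equal integrals, so $|f|\in\mathcal H$. Thus $\mathcal H$ is a finite-dimensional lattice containing the constants. Each $f\in\mathcal H$ takes finitely many values, since otherwise the functions $|f-t|$, $t\in\mathbb R$, would span an infinite-dimensional space. Hence $\varrho$ has finite support. As $\mathcal H$ separates points, it contains every function on that support. So $\varrho$ has exactly $k$ atoms $u^1,\dots,u^k$, with masses $\varrho_1,\dots,\varrho_k$.

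Let $V_i$ be the set of vertices $x$ such that the atom closest to $\Phi(x)$ is $u^i$, with ties broken arbitrarily. Then $|V_i|/n\to\varrho_i$. The matrix $(\sqrt{\varrho_i}\,u^i_l)_{i,l}$ is orthogonal. Therefore the matrices with entries $\varrho_j\sum_le^{-t\theta_l}u^i_lu^j_l$ form a continuous semigroup of stochastic matrices starting at the identity. Write it as $e^{tQ}$. Then \eqref{spec} gives (P1).

By Lemma~\ref{inter}, the rescaled probabilities in (P2) are bounded. A diagonal extraction makes them converge for each $\delta\in\{1,\frac12,\frac13,\dots\}$. Take for $\kappa$ an accumulation point of these limits as $\delta\to0$. \qed

\subsection{Proof of (ii): the critical window}
It suffices to prove the following along any subsequence: if $\x$ is random, with law at most $C\pi^{\otimes m}$ and supported on $V_{i_1}\times\dots\times V_{i_m}$, then $\Pi_q|_\x$ converges in law to $\Xi_z(i_1,\dots,i_m)$. Indeed, if (ii) failed, the probability of some partition would deviate from its limit by a fixed amount, in a fixed direction, on a positive proportion of the tuples of some type. We could then take $\x$ uniform among those tuples.

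At a cost $o(1)$ in total variation we may take $\tau_j=\zeta_jT$. We condition on the $\zeta_j$, and constants may depend on them. The joint law of the walks is at most $C$ times that of independent stationary walks.

We first let $n\to\infty$ with $\delta$ fixed, and then $\delta\to0$ along a sequence realizing the $\liminf$ in (P2). Almost surely no $\zeta_j/\delta$ is an integer. A quantity is \emph{negligible} if it vanishes in this iterated limit. By (P1) with $t\downarrow0$ slowly, there is $h$ with $3s\le h=o(T)$ and
\begin{equation}\label{mix}
\frac1n\sum_x\TV\big(p_h(x,\cdot),\pi_{\chi(x)}\big)\longrightarrow0.
\end{equation}

Put $r=\delta T+h$ and cut each $[0,\tau_j]$ into consecutive intervals of length $r$, called \emph{legs}. The last, shorter leg of each walk is \emph{final} and the others are \emph{complete}. There are $O(1/\delta)$ legs, ordered first by walk and then by time. Let $Y^a$ be the trajectory of leg $a$, with time restarted at $0$. The \emph{margins} of a complete leg are $[0,2h]$ and $[r-2h,r]$. For a complete leg we set
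$$Z^a:=Y^a[h,r],\qquad K^a:=\RLE(Z^a).$$
A pair $a<b$ of complete legs is a \emph{hit} if $Z^b\cap K^a\neq\emptyset$.

\subsubsection*{Step 1: a modified Wilson algorithm}
Run the algorithm leg by leg. Its state consists of the forest $W$ stored by the earlier walks and the current loop-erased path $\Gamma$, which ends at the current position.

Suppose that the next leg $Y$ is complete and avoids $W$. Let $\gamma$ be the shortest initial segment of $\Gamma$ that contains a vertex visited by $Y$. If $Y_r$ is the endpoint of $\gamma$, the new path is $\gamma$. Otherwise, let $\sigma$ be the time of the last jump of $Y$ out of that endpoint. The new path is then $\gamma$ followed by $\LE(Y[\sigma,r])$.

Given $(\gamma,\sigma,Y_\sigma)$, the path $Y[\sigma,r]$ is a RW conditioned to avoid $W\cup\gamma$. By Lemma~\ref{reverse}, we may append $\RLE(Y[\sigma,r])$ instead without changing the transition law of the state. We do so from now on. Final legs and legs that meet $W$ are treated as usual. The output still has the law of $\Pi_q|_\x$.

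\subsubsection*{Step 2: a good event}
Two times are \emph{distant} if they belong to different walks or differ by more than $2s$. A \emph{crossing} is a pair of distant times at which the same vertex is occupied. Such a vertex is a \emph{crossing vertex}. Let $\mathcal G$ be the event that:
\begin{itemize}
\item[(G1)] no crossing joins two times of one walk at distance at most $2r$;
\item[(G2)] no crossing involves a time in a margin or in a final leg;
\item[(G3)] no leg is joined by crossings to two different legs.
\end{itemize}
There are $O(T/s)$ cells. Distant times lie in cells of different walks or in cells at least $s$ apart, and two such cells meet with probability $O((s/T)^2)$. A union bound shows that (G1) and (G2) fail with probability $O(\delta)+o(1)$. If they hold and (G3) fails, then some leg meets two others outside all margins. By decoupling and Lemma~\ref{inter}, this has probability at most $C\delta^{-3}\iota_3(r)=O(\delta)+o(1)$. So $\P(\mathcal G^c)$ is negligible.

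On $\mathcal G$, a crossing vertex is never visited in a margin or in a final leg. Indeed, by (G1), any visit to it is distant from one of the two times of the crossing, and (G2) applies. Every hit produces a crossing, so by (G3) each leg takes part in at most one hit.

\subsubsection*{Step 3: the hits determine the partition}
Apply the rule of Definition~\ref{limit} with legs in place of times and hits in place of links. We claim that on $\mathcal G$ it gives the same partition as the algorithm.

Let $P^a\subset Y^a$ be the set of currently stored vertices, in $W$ or in $\Gamma$, that were appended during leg $a$. We assign $x_j$ to the first leg of $X^j$. These sets follow one another along $\Gamma$ in the order of the legs. We show by induction over the legs that the two procedures stop the same walks in the same trees, that erased legs have $P^a=\emptyset$, and that:
\begin{itemize}
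\item[$(*)$] if a live complete leg $a$ has not yet taken part in a hit, then $P^a$ and $K^a$ differ only by vertices visited in the margins of $a$.
\end{itemize}
Let $b$ be the next leg of a walk that has not been stopped. Suppose that it visits $v\in P^a$ for some $a<b$.

If $v$ is not a crossing vertex, then $a$ is the preceding leg of the same walk, and it visits $v$ only during its last $2s$ time units. As $P^a$ is ordered by first visits, cutting $\Gamma$ at $v$ removes only vertices visited in a margin of $a$. This preserves $(*)$.

If $v$ is a crossing vertex, both visits lie outside the margins, so a crossing joins $a$ and $b$. By (G3), $a$ took part in no earlier hit, and $(*)$ gives $v\in K^a$. Thus $(a,b)$ is an effective hit. Conversely, if $(a,b)$ is an effective hit, then $(*)$ applies to $a$, and the common vertex lies in $P^a$ because it is a crossing vertex.

So if $b$ has an effective hit $(a,b)$, it either meets $W$ in $P^a$, or cuts $\Gamma$ in $P^a$ and deletes the legs in between. This is what the rule prescribes. If $b$ has no effective hit, it avoids $W$ and cuts $\Gamma$ at a vertex that is not a crossing vertex.

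In the latter case it remains to check $(*)$ for $b$, when $b$ is complete. We have $\sigma\le2s<h$. Traced backwards from $Y^b_r$, the paths $\RLE(Y^b[\sigma,r])$ and $K^b$ agree until they reach a vertex visited during $[\sigma,h]$. By (G1), that vertex is not visited after time $h+2s$. So the remaining parts of both paths lie in $Y^b[0,2h]$. This proves the claim.

\subsubsection*{Step 4: hit probabilities}
The starting point of each leg has law at most $C\pi$. By \eqref{mix}, at a cost $o(1)$ in total variation, we may assume that each $Z^a$ starts afresh from $\pi_i$. Here $i$, the \emph{type} of $a$, is the community in which the preceding leg ended, or $i_j$ for the first leg of $X^j$. By (P1), the types along each walk form a Markov chain with transition matrix $e^{\delta Q}+o(1)$.

Call a leg \emph{steady} if $Z^a$ ends in the community where it starts. A leg is unsteady with probability $O(\delta)+o(1)$. By \eqref{CS}, the expected number of hits involving an unsteady leg is $O(\sqrt\delta)+o(1)$, so we discard these hits.

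Condition on the initial and final communities of all the $Z^a$. The $Z^a$ are then independent, and each steady one has law at most $C\P_\pi$. Let $\vartheta(i,j)$ be the probability of a hit between steady legs of types $i$ and $j$. We claim that
\begin{equation}\label{hit}
\delta^{-2}\vartheta(i,j)-\kappa_i\ind_{\{i=j\}}\quad\text{is negligible.}
\end{equation}
By \eqref{CS}, removing the conditioning on steadiness changes $\vartheta(i,j)$ by $O(\delta^{5/2})+o(1)$. For $i=j$, the claim now follows from Lemma~\ref{reverse} and (P2).

For $i\ne j$, fix $t_0>0$ with $e^{t_0Q}(i,i)\ge0.9$ for all $i$, and let $f_i(x):=\P_x(X_{t_0T}\in V_i)$. The sets $A_i:=\{f_i>1/2\}$ are disjoint. By (P1), $f_i\ge0.8$ on all but $o(n)$ vertices of $V_i$. By the spectral theorem, $\langle f_i,-\cL f_i\rangle_\pi$ and $\|\cL f_i\|_{L^2(\pi)}$ are at most $1/(t_0T)$. Under $\P_\pi$, the martingale
$$f_i(X_t)-f_i(X_0)-\int_0^t\cL f_i(X_u)\,du$$
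has variance $2t\langle f_i,-\cL f_i\rangle_\pi$. Doob's inequality gives $\E_\pi\sup_{t\le\delta T}|f_i(X_t)-f_i(X_0)|^2=O(\delta)$. Hence a walk started from $\pi_i$ is outside $A_i$ at some time in $[0,\delta T]$ with probability $O(\delta)+o(1)$. Walks started from $\pi_i$ and $\pi_j$ can meet only if this happens to one of them. By \eqref{CS}, $\vartheta(i,j)=O(\delta^{5/2})+o(1)$, and \eqref{hit} follows.

\subsubsection*{Step 5: Poisson approximation}
Under the same conditioning, the indicator of a hit is independent of the family of indicators that involve neither of its legs. We use the process version of the Chen--Stein bound \cite[Thm.~2]{AGG}. It says that such indicators are within $4(b_1+b_2)$, in total variation, of independent Poisson variables with the same means. Here $b_1$ is the sum of the products of the means over pairs of indicators sharing a leg, and $b_2$ is the sum of the joint expectations over distinct such pairs. By Lemma~\ref{inter},
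$$b_1+b_2\le C\delta^{-3}\big(\iota_2(\delta T)^2+\iota_3(\delta T)\big)=O(\delta)+o(1).$$
There are $O(\delta^{-2})$ pairs of legs. By \eqref{hit}, up to a negligible error, the types are thus chains with transition matrix $e^{\delta Q}$ and, given the types, the hits between steady legs of types $i,j$ are independent Poisson variables of mean $\delta^2\kappa_i\ind_{\{i=j\}}$.

Now cut each chain in Definition~\ref{limit} into intervals of length $\delta$. Its states at the endpoints, and the numbers of links between intervals containing no jump, have exactly this law. The expected number of intervals containing a jump is bounded, so the pairs involving them carry total mean $O(\delta)$ in both models. With probability tending to one as $\delta\to0$, the endpoints of all links lie in distinct complete intervals without jumps. In that case the rule applied to the intervals returns $\Xi_z(i_1,\dots,i_m)$. With Step 3, this proves (ii). \qed

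\subsection{Proofs of (iii), (iv) and Corollary \ref{macro}}
Counting the links between two chains gives
\begin{equation}\label{links}
1-u_z(i,j)\le\sum_a\kappa_a\,(z-Q)^{-1}(i,a)\,(z-Q)^{-1}(j,a)\le\frac{\max_a\kappa_a}{z^2}.
\end{equation}
If $qT\to\infty$, compare $q$ with $z/T$ using Lemma~\ref{dom}, apply (ii), and let $z\to\infty$. We get
$$\E\sum_{B\in\Pi_q}\pi(B)^2=n^{-2}\sum_{x,y}(1-U_q(x,y))\longrightarrow0,$$
which is the first part of (iii).

For the second part, restrict $Q$ to $I$ and use \eqref{formula}, whose proof below involves only Definition~\ref{limit}. For $z\le1$ we have $\det(z-Q)\ge cz$, and the adjugate is bounded by a polynomial in $t$. Take $a\in I$ with $\kappa_a>0$. Then $\E_i[e^{-\kappa_a\ell_a(t)^2/2}]\le C\,\E_i[e^{-\ell_a(t)}]$, which decays exponentially by irreducibility. So $u_z(i,j)=O(z)$ on $I$. By Lemma~\ref{dom} and (ii), if $qT\to0$, two uniform vertices of $\bigcup_{i\in I}V_i$ share a block \whp. This proves (iii).

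For (iv) we use the inequality of Lyons, Peres and Schramm \cite[Lemma 1.2 and the subsequent remark]{LPS}. For two independent copies of a Markov chain killed at exponential times, loop-erasing one of them reduces the probability that they meet by a factor of at most $2^8$. With \eqref{wilson}, this gives
\begin{equation}\label{LPS}
1-U_q(x,y)\ge2^{-8}e^{-2qt}\,\P_{x,y}\big(X[0,t]\text{ meets }X'[0,t]\big)\qquad\text{for all }t>0.
\end{equation}
Take $q=1/T$ and $t=\delta T$ with $\delta$ small. By Lemma~\ref{inter}, the average of the right side over $x,y$ stays bounded away from $0$. If $\kappa=0$, the average of the left side would vanish by (ii). Hence $\kappa\neq0$.

Finally, sample $x_1,x_2,\dots$ independently from $\pi$. They induce an exchangeable partition of $\mathbb N$ whose frequencies are the masses $|B|/n$. By (ii) this partition converges in law. Corollary~\ref{macro} follows from the continuity of Kingman's correspondence \cite[Sect.~2.2]{P}. For its last sentence, note that when $k=1$ the law of $\Xi_z$ depends only on $z/\sqrt\kappa$. By Theorem~\ref{expanders}, the complete graph has $k=1$ and $\kappa=1$ at $T=n^{-1/2}$. \qed

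\section{Proof of Theorem \ref{potential}: the limiting potential}\label{proofpot}

\subsection*{The live path of the first chain}
Let $\omega$ be the first chain restricted to its finally live times, reparametrized to an interval $[0,t]$. We claim that its law is
\begin{equation}\label{live}
z\,e^{-zt}\,e^{-\frac12\sum_a\kappa_a\ell_a(t)^2}\,\frac{\det M(\ell(t))}{\det M(0)}\;\P_i(d\omega|_{[0,t]})\,dt .
\end{equation}
Almost surely the links have distinct endpoints. The erased set is a union of disjoint maximal intervals $(u_1,v_1),\dots,(u_p,v_p)$, each of which is a link. A given family of disjoint links is this maximal family if and only if no other link of the first chain starts in the complement $A$ of the intervals.

We sum over $p$ and apply the multivariate Mecke formula for Poisson processes. Each of the $p$ links contributes its intensity. The absence of other links starting in $A$ contributes the factor
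$$\exp\Big(-\int_0^{\zeta_1}\kappa_{\xi_v}\,\big|\{u\in A:\ u<v,\ \xi_u=\xi_v\}\big|\,dv\Big).$$
The part $v\in A$ of this integral equals $\frac12\sum_a\kappa_a\ell_a(t)^2$, where $\ell$ is the local time of $\omega$.

An erased interval inserted at time $u$ of $\omega$ is a trajectory from $\omega_u$ back to $\omega_u$. By the factor above and the law of $\zeta_1$, it is penalized at rate $z+\kappa_a\ell_a(u)$ while in state $a$. By the Markov property and the Feynman--Kac formula, integrating it out gives the weight
$$\kappa_{\omega_u}\,M(\ell(u))^{-1}(\omega_u,\omega_u)\,du=d\log\det M(\ell(u)),$$
where the equality is Jacobi's formula. Integrating over the ordered insertion times and summing over $p$ gives the exponential of the integral of this weight. That is the ratio of determinants in \eqref{live}.

\subsection*{The second chain}
Given $\omega$, the second chain receives links from live times of the first at rate $\kappa_a\ell_a(t)$ while in state $a$. It dies before receiving one with probability $z\,(M(\ell(t))^{-1}\ind)_j$. Multiplying by \eqref{live} proves \eqref{formula}, and \eqref{onecom} is a special case.

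\subsection*{Two symmetric communities}
Here $\det(z-Q)=z(z+2b)$ and $(\operatorname{adj}M(\ell)\,\ind)_j=z+2b+\ell_{3-j}$. Hence
\begin{equation}\label{twoint}
u_z(1,j)=\frac z{z+2b}\int_0^\infty e^{-zt}\,\E_1\Big[e^{-(\ell_1^2+\ell_2^2)/2}\,(z+2b+\ell_{3-j})\Big]\,dt .
\end{equation}
Decompose according to the number of jumps, each of which has weight $b$. A state with $p+1\ge1$ sojourns contributes $J_p$, and an unvisited state contributes $J_{-1}=1$. With an extra factor equal to its local time, a state with $p+1$ sojourns contributes $(p+1)J_{p+1}$. Integration by parts gives
$$(z+2b)J_p+(p+1)J_{p+1}=J_{p-1}+bJ_p\qquad(p\ge0).$$

For $j=2$, the paths with $p+1$ sojourns in state $1$ contribute to the integral
$$(J_{p-1}+bJ_p)(b^{2p}J_{p-1}+b^{2p+1}J_p)=R_p^2.$$
For $j=1$, the path with no jump contributes $(z+2b)J_0$, and the paths with $p+1$ sojourns in state $2$ contribute
$$(J_{p-1}+bJ_p)(b^{2p+1}J_p+b^{2p+2}J_{p+1})=R_pR_{p+1}.$$
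This proves \eqref{series}. In the difference of the two integrals, paths with an odd number of jumps cancel, and
$$u_{out}-u_{in}=\frac z{z+2b}\sum_{p\ge0}b^{2p}\big[(p+1)J_{p+1}J_{p-1}-pJ_p^2\big].$$
The term $p=0$ is positive, and the others are nonnegative by Cauchy--Schwarz. \qed

\section{Proofs for the community models}\label{proofcom}

\subsection{Proof of Theorem \ref{expanders}}

\subsubsection*{Heat kernel bounds}
Taking $f=\ind_x$ in \eqref{exp} shows that $d(x)\ge c\bar d$. Let $\mathfrak m:V\to[c,1]$, and let $p^{\mathfrak m}_t$ be the kernel of the walk with rates $w(x,y)/\mathfrak m(x)$. Put $f_t=p_t^{\mathfrak m}(x,\cdot)/\mathfrak m$ and $\psi(t)=\sum\mathfrak mf_t^2=p^{\mathfrak m}_{2t}(x,x)/\mathfrak m(x)$. By \eqref{exp},
$$\psi'=-2\cE(f_t)\le-2c\bar d\,(\psi-C/n),\qquad\text{so that}\qquad p_t^{\mathfrak m}(x,x)\le C/n+e^{-c\bar dt}.$$

With $\mathfrak m\equiv1$, this gives (H1) for $s=C\log n/\bar d$. The range of a stationary walk up to time $s$ contains a given vertex with probability at most $(1+\bar ds)/n$. Its size is dominated by one plus a Poisson variable of mean $\bar ds$. Hence $\iota_2(s)=O((s/T)^2)$ and $\iota_3(s)=O((s/T)^4)$, which gives (H2) and (H3).

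With $\mathfrak m=d/\bar d$ we obtain the jump chain, of kernel $P(x,y)=w(x,y)/d(x)$, run at rate $\bar d$. By reversibility, $P^{2l}(x,x)$ is nonincreasing in $l$. A Poisson variable of mean $l\ge1$ is even and at most $2l$ with probability at least $1/4$. So $P^{2l}(x,x)\le4p^{\mathfrak m}_{l/\bar d}(x,x)$. By Cauchy--Schwarz, the nonincreasing sequence $a_l:=\max_{x,y}P^l(x,y)$ satisfies
$$a_l\le C\min\big\{1/n+e^{-cl},\ \max w/\bar d\big\}\qquad(l\ge1).$$
Let $L=\lceil2\bar d\,\delta T\rceil\asymp\delta\sqrt n$ and $\varepsilon:=\sum_{l=1}^{2L}(l+1)a_l$. Then $\varepsilon=O(1)$. If $\max w=o(\bar d)$, then $\varepsilon=O(\delta^2)+o(1)$.

\subsubsection*{Counting intersections}
Assume (P1). Start $X$ and $X'$ independently from $\pi_i$, and let $S,S'$ be their jump chains. Let $\mathcal N$ count the pairs $l,l'<L$ such that $S_l=S'_{l'}$ and both walks leave these positions before time $\delta T$. Making $L$ jumps by that time is exponentially unlikely, so
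$$\E\mathcal N=\sum_x\Big(d(x)\int_0^{\delta T}\P_{\pi_i}(X_t=x)\,dt\Big)^2+o(1).$$
The time average of $\P_{\pi_i}(X_t=\cdot)$ over $[0,\delta T]$ is bounded by $1/|V_i|$. By (P1), it is within $O(\delta)+o(1)$ of $\pi_i$ in total variation. Hence
$$\E\mathcal N=\delta^2\big(\hat\kappa_i+O(\delta)\big)+o(1),\qquad \hat\kappa_i:=\frac{T^2}{|V_i|^2}\sum_{x\in V_i}d(x)^2\asymp1 .$$

We have $\P(S_l=x)\le C/n$ and $P^u(x,y)\le CP^u(y,x)$. Consider two distinct pairs of indices, differing by $u$ steps in $S$ and by $v$ steps in $S'$. Both are counted with probability at most
$$Cn^{-2}\sum_{x,y}P^u(x,y)P^v(y,x)\le Ca_{u+v}/n.$$
Summing gives $\E[\mathcal N(\mathcal N-1)]\le C\delta^2\varepsilon$.

\subsubsection*{Positivity of $\kappa_i$}
By the second moment method, $\P(\mathcal N>0)\ge c\delta^2$ for small $\delta$ and large $n$. Apply \eqref{LPS} with $t=1/q=\delta T$, and then Theorem~\ref{main}(ii). This gives $1-u_{1/\delta}(i,i)\ge c\delta^2$. If $\kappa_i$ were zero, \eqref{links} would give $1-u_{1/\delta}(i,i)=O(\delta^4)$, because $(z-Q)^{-1}(i,a)=O(z^{-2})$ for $a\ne i$. So $\kappa_i>0$.

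\subsubsection*{The value of $\kappa_i$}
Suppose that $\max w=o(\bar d)$. Then $\P(\mathcal N>0)=\E\mathcal N+O(\delta^4)+o(1)$. The position $S_l$ can be erased only if $S_{l_1}=S_{l_2}$ for some $l_1\le l\le l_2$ with $l_1<l_2$. Up to step $L$, this has probability at most $\varepsilon$. So $S'$ meets an erased position with probability at most $CL^2\varepsilon/n=O(\delta^4)+o(1)$. Intersections involving the last position of either walk have probability $o(1)$. Therefore the probability in (P2) equals $\delta^2(\hat\kappa_i+O(\delta))+o(1)$, and (P2) is equivalent to \eqref{kappa}. \qed

\subsection{Proof of Theorem \ref{two}}
Condition \eqref{exp} holds, and we take $T=\sqrt N/\bar d$. It suffices to treat sequences with $z\to z_0\in[0,\infty]$ and $b\to b_0\in[0,\infty]$. Adding edges does not decrease eigenvalues, so $\lambda_3\ge c\bar d$.

If $b_0=\infty$, then \eqref{spec} and \eqref{kappa} give a profile with $k=1$ and $\kappa=1/2$. If $b_0<\infty$, then $\lambda=o(\bar d)$. The Poincar\'e inequality in $V_1$ and $V_2$ shows that, up to a sign, $\phi_2-f\to0$ in $L^2(\pi)$, where $f:=\ind_{V_1}-\ind_{V_2}$. Now \eqref{spec} and \eqref{kappa} give the symmetric two-state profile with rate $b_0$ and $\kappa=(1,1)$.

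\subsubsection*{The case $0<z_0<\infty$}
Apply Theorem~\ref{main}(ii). By dominated convergence in \eqref{twoint}, $u_\star(z,b)$ tends to $u_\star(z_0,b_0)$ if $b_0<\infty$. If $b_0=\infty$, then $\ell_1(t),\ell_2(t)\to t/2$ in probability. So $u_\star(z,b)$ tends to $z_0\int_0^\infty e^{-z_0t-t^2/4}\,dt$, which is \eqref{onecom} with $\kappa=1/2$.

\subsubsection*{The case $z_0=\infty$}
The average of $U_q$ tends to $1$ by Theorem~\ref{main}(iii), and $u_\star\to1$ by \eqref{links}.

\subsubsection*{The case $z_0=0$}
Use $\ell_1^2+\ell_2^2\ge t^2/2$ and $\E_1\ell_2(t)\le bt^2/2$ in \eqref{twoint}. This gives $u_{in}=O(z)$ uniformly in $b$. Moreover, $u_{out}-u_{in}$ is $z/(z+2b)$ times a bounded integral, which tends to $1$ as $(z,b)\to(0,0)$. Thus
$$u_{in}=o(1),\qquad u_{out}=\frac z{z+2b}+o(1)=\frac q{q+\lambda}+o(1).$$
If $b_0>0$, both vanish, in agreement with Theorem~\ref{main}(iii).

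If $b_0=0$, that theorem provides \whp\ a block containing most of $V_1$ and a block containing most of $V_2$. It remains to find the probability that they differ. Let $\rho(x)$ be the root of the tree of $x$. By Wilson's algorithm, $\rho(x)$ has law $q(q-\cL)^{-1}(x,\cdot)$. Given $F_q$, each root is uniform in its tree. Hence
$$\E\sum_{B\in\Pi_q}\pi(B)\Big(\frac1{|B|}\sum_{x\in B}f(x)\Big)^2=\E\langle f,f\circ\rho\rangle_\pi=\langle f,q(q-\cL)^{-1}f\rangle_\pi=\frac q{q+\lambda}+o(1).$$
The left side is, up to $o(1)$, the probability that the two blocks differ. This proves the uniform approximation.

\subsubsection*{The spectral gap}
Let $\eta=o(\bar d)$ bound the weight that a vertex sends to the other community. Put $\lambda^*=2w(V_1,V_2)/N\le2\eta$. Testing with $f$ gives $\lambda\le\lambda^*$. Write a function of mean zero as $g+g'$, where $g$ is a multiple of $f$ and $g'$ has mean zero on each $V_i$. Treating internal and external edges separately, for every $\epsilon\in(0,1)$,
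$$\cE(g+g')\ge c\bar d\sum g'^2+(1-\epsilon)\lambda^*\sum g^2-2\eta\epsilon^{-1}\sum g'^2.$$
So $\lambda\ge(1-\epsilon)\lambda^*$ for large $N$. \qed

\subsection{Proof of Theorem \ref{below}}
Let $E_0$ be the set of edges internal to the $C_a$, and let $F^0=F_q\cap E_0$. Lemma~\ref{dom} applies with $\eta=o(1/T)$. By Theorem~\ref{main}(iii), \whp\ $F^0$ has for each $a$ a tree $B_a\subset C_a$ with $|C_a\setminus B_a|=o(n)$.

Condition on such an $F^0$. The rest of the spanning tree of $G^\Delta$ is the weighted spanning tree of the graph $H$ obtained by contracting $F^0$ and deleting $E_0\setminus F^0$. Call an edge of $H$ \emph{main} if both its endpoints are among $B_1,\dots,B_l,\Delta$. By the hypothesis on $w(x,C_b)$, the total main weight between any two of these vertices is $1-o(1)$ times the corresponding weight in $\bar G$.

By Kirchhoff's formula, an edge belongs to the tree with probability equal to its weight times the effective resistance between its endpoints \cite[Ch.~4]{LP}. Contracting each $C_a$ to a point turns $H$ into $\bar G$, and it can only decrease resistances. In $\bar G$, the products of weight and resistance sum to $l$. So the expected number of main edges in the tree is at least $(1-o(1))\,l$.

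The tree contains at most $l$ main edges. Hence \whp\ it contains exactly $l$, and they form a spanning tree on $\{B_1,\dots,B_l,\Delta\}$. The possible completions of such a tree do not depend on which one it is. Its conditional law is therefore proportional to the product of its weights, and so it is within $o(1)$ in total variation of the weighted spanning tree of $\bar G$. Finally, $B_a$ and $B_b$ lie in the same block of $\Pi_q$ exactly when their path in this tree avoids $\Delta$. \qed

\end{document}
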